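\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Largest domains of discontinuity]{Largest domains of discontinuity in compactified Outer space and in the space of currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\def\epsilon{\varepsilon}
\def\phi{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Curr}{\mathrm{Curr}(F_N)}
\newcommand{\PCurr}{\mathbb P\mathrm{Curr}(F_N)}
\newcommand{\Fill}{\mathrm{Fill}_N}
\newcommand{\cvn}{\mathrm{cv}_N}
\newcommand{\cvnbar}{\overline{\mathrm{cv}}_N}
\newcommand{\CVN}{\mathrm{CV}_N}
\newcommand{\CVNbar}{\overline{\mathrm{CV}}_N}
\newcommand{\ON}{\mathcal O_N}
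\newcommand{\FF}{\mathcal F_N}
\newcommand{\MN}{\mathcal M_N}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{abstract}
For $N\ge3$ and an arbitrary subgroup of $\Out(F_N)$ we define canonical domains of proper discontinuity in compactified Outer space and in the space of projectivized geodesic currents. They contain the domains found by Kapovich and Lustig for subgroups with an atoroidal iwip. For $\Out(F_N)$ and its finite index subgroups we prove that they contain every other domain of discontinuity.

The proof answers a question of Guirardel: $\Out(F_N)$ acts minimally on the complement of his open set $\ON$. We also show that a current is non-filling exactly when it is a limit of currents with infinite stabilizer.
\end{abstract}

\maketitle

\section{Introduction}

A non-elementary Kleinian group divides the sphere at infinity into a limit set, where the action is minimal, and an open set, where it is properly discontinuous. Masur~\cite{Mas} and McCarthy and Papadopoulos~\cite{MP} carried part of this picture over to subgroups of mapping class groups acting on the Thurston boundary. For $\Out(F_N)$ there are two compact spaces on which one may look for it: the compactified Outer space $\CVNbar$ and the space $\PCurr$ of projectivized geodesic currents.

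Throughout the paper $N\ge 3$. A \emph{domain of discontinuity} for $G\le\Out(F_N)$ is an open $G$-invariant subset of one of these spaces on which $G$ acts properly discontinuously. We call it the \emph{largest} one if it contains all the others. Kapovich and Lustig~\cite{KL} constructed domains of discontinuity $\Delta_G^{cv}\subseteq\CVNbar$ and $\Delta_G^{curr}\subseteq\PCurr$ whenever $G$ contains an atoroidal iwip (that is, hyperbolic and fully irreducible) element. They observed that $\Delta_G^{curr}$ contains the set $\Fill$ of classes of \emph{filling} currents, those having positive intersection with every tree in $\CVNbar$. They also observed that $\Delta^{cv}_{\Out(F_N)}$ misses part of a domain $\ON$ found earlier by Guirardel~\cite{Gui00}. The set $\ON$ consists of the simplicial trees with trivial edge stabilizers in which each nontrivial vertex stabilizer is cyclic and is transitive on the incident edges.

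Our main result removes the hypothesis on $G$, includes both constructions, and determines the largest domains for $\Out(F_N)$.

\begin{thm}\label{thm:A}
Let $G\le\Out(F_N)$ be any subgroup. There are canonical dense domains of discontinuity $\Omega_G^{cv}\subseteq\CVNbar$ and $\Omega_G^{curr}\subseteq\PCurr$ for $G$, invariant under the normalizer of $G$, with the following properties:
\begin{enumerate}
\item We have $\ON\subseteq\Omega_G^{cv}$ and $\Fill\subseteq\Omega_G^{curr}$. If $G$ contains an atoroidal iwip, then also $\Delta_G^{cv}\subseteq\Omega_G^{cv}$ and $\Delta_G^{curr}\subseteq\Omega_G^{curr}$.
\item If $G$ has finite index, or more generally contains an infinite normal subgroup of $\Out(F_N)$, then $\Omega_G^{cv}=\ON$, and this is the largest domain of discontinuity for $G$ in $\CVNbar$.
\item If $G$ has finite index, then $\Omega_G^{curr}=\Fill$, and this is the largest domain of discontinuity for $G$ in $\PCurr$.
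\end{enumerate}
\end{thm}

No construction can give a largest domain for every $G$. Proposition~\ref{prop:example} exhibits, in each rank, a cyclic subgroup that has no largest domain in either space.

The construction of the domains, in Section~\ref{sect:sets}, is elementary. The substance of Theorem~\ref{thm:A} lies in parts (2) and (3), which rest on two approximation theorems.

Put $\FF=\CVNbar-\ON$. Guirardel~\cite{Gui00} proved that $\FF$ has a unique minimal nonempty closed invariant subset $\MN$. He showed that $\MN$ contains the simplicial trees of $\FF$, and also the trees with dense orbits whose length measure has at most $N-1$ ergodic components. He raised the question whether $\MN=\FF$. His bound on ergodic components is a real restriction, since Bestvina, Field and Kwak~\cite{BFK} have constructed arational trees with $2N-6$ ergodic measures. We answer the question affirmatively.

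\begin{thm}\label{thm:B}
We have $\MN=\FF$. That is, the $\Out(F_N)$-orbit of every point of $\CVNbar-\ON$ is dense in $\CVNbar-\ON$.
\end{thm}

Since all points of $\ON$ are simplicial, this has the following consequence.

\begin{cor}
The simplicial trees of $\partial\CVN=\CVNbar-\CVN$ are dense in $\partial \CVN$.
\end{cor}

The corresponding result for currents is:

\begin{thm}\label{thm:C}
A nonzero current on $F_N$ is non-filling if and only if it is a limit of currents with infinite stabilizer in $\Out(F_N)$.
\end{thm}

Theorem~\ref{thm:B} is proved in Section~\ref{sect:fold}. We approach a tree by a sequence of folds, write its length function as a finite sum, and approximate each summand by a single edge. The idea of retaining only a few edges is Guirardel's~\cite{Gui00}. Related decompositions were given by Lenzhen and Masur~\cite{LM} for surfaces and by Namazi, Pettet and Reynolds~\cite{NPR} for folding sequences. The new step is to find a fold between two edges which represent the same summand, at a time when that summand is crossed about as often as any other. At such a fold one of three collapses lies outside $\ON$, whatever the number of summands. An analogue of Theorem~\ref{thm:B} for non-orientable surfaces is due to Erlandsson, Gendulphe, Pasquinelli and Souto~\cite{EGPS}.

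Theorem~\ref{thm:C} is proved in Sections~\ref{sect:dich} and~\ref{sect:dom}. We unfold a graph at cut vertices of Whitehead graphs, in the manner of Whitehead and Stallings~\cite{Sta99}; compare also the unfolding induction of Coulbois and Hilion~\cite{CH}. If the process continues forever, the current is close to a system of curves crossing some edge at most twice. If it stops, the current is supported on the vertex groups of a splitting or is carried by a band complex made of surfaces. In each case a twist fixes a nearby current.

\section{Outer space and geodesic currents}\label{sect:background}

This section fixes notation and states the results that we quote.

\subsection{Outer space}
The space $\cvn$ of minimal free simplicial metric $F_N$-trees embeds in $\R^{F_N}$ by translation length functions $\|\cdot\|_T$. Its closure in $\R^{F_N}-\{0\}$ is the space $\cvnbar$ of minimal very small trees~\cite{BF,CL}, and its topology agrees with the equivariant Gromov--Hausdorff topology. We identify a tree in $\cvnbar$ with its length function. The projectivizations are $\CVN$ and $\CVNbar$, and $\Out(F_N)$ acts on the right by $\|h\|_{T\phi}=\|\phi(h)\|_T$. We often write $T\in\ON$ for $[T]\in\ON$.

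All maps between trees are equivariant. A \emph{morphism} is a map such that every segment is a finite union of segments on which it is isometric. By~\cite{Lev}, each $T\in\cvnbar$ is a graph of actions whose vertex trees have dense orbits or are points. Collapsing the vertex trees gives a simplicial tree $T^{s}$. We write $\vol(T)$ for the total length of $T^{s}/F_N$. It vanishes exactly when $T$ has dense orbits, and in that case $T$ has trivial arc stabilizers.

\begin{prop}[Guirardel \cite{Gui00}]\label{prop:Gui}
The set $\ON$ is a domain of discontinuity for $\Out(F_N)$. Its complement $\FF$ has a unique minimal nonempty closed invariant subset $\MN$, and every simplicial tree of $\FF$ belongs to $\MN$.
\end{prop}

\begin{prop}\label{prop:approx}
Let $T\in\cvnbar$.
\begin{enumerate}
\item If $h\in F_N$ is elliptic in $T$, then $T$ is a limit of simplicial trees of $\cvnbar$ in which $h$ is elliptic \cite{BF,Gui98}.
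\end{enumerate}
Suppose moreover that $T$ has trivial arc stabilizers.
\begin{enumerate}\setcounter{enumi}{1}
\item The tree $T$ is a limit of trees of $\cvn$ that admit $1$-Lipschitz maps to $T$ \cite[Theorem 3.6]{Hor}.
\item If $f:T\to T'$ is $1$-Lipschitz and $T'\in\cvnbar$, then $f([x,y])$ lies in the closed $\vol(T)$-neighborhood of $[f(x),f(y)]$ for all $x,y\in T$ \cite[Section 3]{Hor}.
\item For every finite set $B\subset F_N$ there are a geometric tree $T'\in\cvnbar$, a point $p\in T'$ and a morphism $T'\to T$ that is isometric on $[p,wp]$ for all $w\in B$ \cite[Section II]{GL}.
\end{enumerate}
\end{prop}

Part (3) is the bounded cancellation lemma of~\cite{BFH}, extended from $\cvn$ by means of (2) and the upper semicontinuity of volume~\cite{AK}. A tree is \emph{geometric} if it is dual to a finite system of partial isometries of a finite tree.

\subsection{Geodesic currents}\label{sub:curr}
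A \emph{current} is a Radon measure on the space $\partial^2F_N$ of pairs of distinct boundary points, invariant under $F_N$ and under the flip. Points of its support are its \emph{leaves}. The group $\Out(F_N)$ acts on the left on the cone $\Curr$ of currents. Each nontrivial conjugacy class $h$ has a counting current $\eta_h$. We have $\phi\eta_h=\eta_{\phi(h)}$, and the multiples of counting currents are dense. See~\cite{Ka} for these facts and for the following coordinates.

Let $\Gamma$ be a finite graph without vertices of valence one, with $\pi_1\Gamma$ identified with $F_N$. A current $\mu$ corresponds to a finite measure $P_\mu$ on the set of bi-infinite reduced edge paths $\omega=(\omega_n)_{n\in\mathbb Z}$ in $\Gamma$, invariant under shift and reversal. Fix $r\ge2$. For a finite or cyclic reduced path $w$, let $\theta(w)$ be the vector counting the occurrences in $w$ of each unoriented path of length $r$. We use the $\ell^1$-norm on such vectors. For a shift-invariant measure $P$ put
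\[
\theta(P)=\int\theta(\omega_1\cdots\omega_r)\,dP(\omega),
\]
and put $\theta(\mu)=\theta(P_\mu)$. The normalization is such that $\theta(\eta_c)=\theta(c)$ for a cyclic reduced path $c$. A current $\mu$ is in the closure of a set of currents if, for each $r$, the vector $\theta(\mu)$ is in the closure of the image of that set under $\theta$.

We will use the standard decomposition of a circulation into cycles.

\begin{lem}\label{lem:cycles}
Let $P$ be a finite shift-invariant measure on the bi-infinite reduced paths of a countable graph, and let $r\ge2$. There are countably many cyclic reduced paths $c_j$ and numbers $t_j>0$ such that, for every oriented path $v$ of length $r$,
\[
P(\omega_1\cdots\omega_r=v)=\sum_j t_j\cdot\#\{\text{occurrences of $v$ in $c_j$}\}.
\]
Moreover, no oriented path of length $r-1$ occurs twice in the same $c_j$.
\end{lem}
\begin{proof}
The left side is a summable circulation on the directed graph whose vertices and edges are the paths of lengths $r-1$ and $r$. Enumerate the embedded directed cycles, and subtract in turn the largest possible multiple of each. The remainder is a summable circulation with no directed cycle in its support. Suppose that its support contains an edge from $x$ to $y$. The set of vertices reachable from $y$ within the support has no outflow, hence no inflow, so it contains $x$. This gives a directed cycle. Thus the remainder is zero.
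\end{proof}

\subsection{Intersection form and dual laminations}
Kapovich and Lustig~\cite{KL09} constructed a continuous map $\langle\cdot,\cdot\rangle:\cvnbar\times\Curr\to\R_{\ge0}$, homogeneous in the first variable and linear in the second, with $\langle T,\eta_h\rangle=\|h\|_T$ and $\langle T\phi,\mu\rangle=\langle T,\phi\mu\rangle$. The \emph{dual lamination} $L(T)$ is the intersection, over $\epsilon>0$, of the closures of the sets $\{(h^{-\infty},h^{\infty}):h\ne1,\ \|h\|_T<\epsilon\}$.

\begin{prop}\label{prop:dual}
Let $T\in\cvnbar$.
\begin{enumerate}
\item We have $\langle T,\mu\rangle=0$ if and only if $\supp\mu\subseteq L(T)$ \cite[Theorem 1.1]{KL10}.
\item If $T$ has dense orbits, there is a continuous, equivariant, flip-invariant map $Q$ from $L(T)$ to the metric completion of $T$ \cite[Proposition 8.3]{CHL08}. If $T$ is also geometric, then $Q$ maps each compact set into a finite subtree of $T$ \cite[Corollary 6.1]{CHL09}.
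\end{enumerate}
\end{prop}

\section{Invariant sets associated to an arbitrary subgroup}\label{sect:sets}

Fix a basis of $F_N$, with Cayley tree $T_0$. Let $\nu_0$ be the sum of the currents $\eta_w$ over the reduced words of length one or two. These words cannot all be elliptic in a tree without a global fixed point, so $\nu_0$ is filling. For a tree $T$, a current $\mu$ and $g\in\Out(F_N)$ put
\[
\|T\|=\langle T,\nu_0\rangle,\qquad \|\mu\|=\langle T_0,\mu\rangle,\qquad |g|=\|T_0g\|=\|g\nu_0\|.
\]
It is well known that $\{g:|g|\le C\}$ is finite for every $C$. We write $\asymp$ for equality up to bounded positive factors. By continuity,
\begin{equation}\label{eq:cpt}
\langle T,\mu\rangle\asymp\|T\|\,\|\mu\|
\end{equation}
on each compact subset of $\CVNbar\times\PCurr$ on which the intersection form does not vanish.

\begin{defn}
Let $G\le\Out(F_N)$. Let $\mathcal E_G^{cv}$ be the set of points of $\CVNbar$ having a neighborhood $V$ such that, for every $C$, only finitely many $g\in G$ satisfy
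\[
\inf_{[T]\in V}\|Tg\|/\|T\|\le C .
\]
Define $\mathcal E_G^{curr}\subseteq\PCurr$ in the same way, using $\|g\mu\|/\|\mu\|$. Put
\[
\Omega_G^{cv}=\mathcal E_G^{cv}\cup\ON,\qquad \Omega_G^{curr}=\mathcal E_G^{curr}.
\]
\end{defn}

These sets are open. A change of basis alters the norms by bounded factors. Hence the sets do not depend on the basis, and they are invariant under the normalizer of $G$.

We recall the construction of~\cite{KL}. A subgroup $G$ containing an atoroidal iwip has compact $G$-invariant limit sets $\Lambda_G^{cv}$ and $\Lambda_G^{curr}$. They contain the attracting and repelling points $[T_\pm]$ and $[\mu_\pm]$ of that element. No nonzero current has zero intersection with both $T_+$ and $T_-$, and no tree has zero intersection with both $\mu_+$ and $\mu_-$. The open set $\Delta_G^{cv}$ consists of the trees having positive intersection with every point of $\Lambda_G^{curr}$. The set $\Delta_G^{curr}$ is defined symmetrically.

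\begin{prop}\label{prop:contain}
For every $G$ we have $\Fill\subseteq\mathcal E_G^{curr}$. If $G$ contains an atoroidal iwip, then $\Delta_G^{cv}\subseteq\mathcal E_G^{cv}$ and $\Delta_G^{curr}\subseteq\mathcal E_G^{curr}$.
\end{prop}
\begin{proof}
The set $\Fill$ is open because $\CVNbar$ is compact. On a compact subset of $\Fill$, \eqref{eq:cpt} gives $\|g\mu\|=\langle T_0g,\mu\rangle\asymp|g|\,\|\mu\|$. This proves the first claim.

By compactness, $\sum_\pm\langle T_\pm,\mu\rangle\asymp\|\mu\|$ for all currents and $\sum_\pm\langle T,\mu_\pm\rangle\asymp\|T\|$ for all trees. Let $g\in G$, and let $\mu$ and $T$ have norm one and range over compact subsets of $\Delta_G^{curr}$ and $\Delta_G^{cv}$. Applying \eqref{eq:cpt} with the limit sets, we get
\begin{align*}
\|g\mu\|&\asymp\sum_\pm\langle T_\pm g,\mu\rangle\asymp\sum_\pm\|T_\pm g\|=\sum_\pm\langle T_\pm,g\nu_0\rangle\asymp|g|,\\
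\|Tg\|&\asymp\sum_\pm\langle T,g\mu_\pm\rangle\asymp\sum_\pm\|g\mu_\pm\|=\sum_\pm\langle T_0g,\mu_\pm\rangle\asymp|g|.\qedhere
\end{align*}
\end{proof}

The next lemma is what allows us to adjoin $\ON$ to $\mathcal E^{cv}_G$. It is close to Guirardel's proof that $\ON$ is open.

\begin{lem}\label{lem:lower}
Let $T_n\to T$ in $\cvnbar$, with $T\in\ON$. There is $c>0$ such that $\|T_ng\|\ge c$ for all large $n$ and all $g\in\Out(F_N)$.
\end{lem}
\begin{proof}
Since $\|Tg\|$ is at least the length of a shortest edge of $T$, it suffices to show that $\|\cdot\|_{T_n}\ge\frac12\|\cdot\|_T$ for large $n$. Call a vertex of $T$ \emph{free} if its stabilizer is trivial. Choose equivariantly points $u_n\in T_n$ for the free vertices $u$, so that $d(u_n,u_n')\to d(u,u')$ for each pair $u,u'$.

A non-free vertex $v$ has stabilizer $\langle a\rangle$ and neighbors $a^ku$, $k\in\mathbb Z$. These neighbors are free because $N\ge3$. In the very small tree $T_n$ all nontrivial powers of $a$ have the same axis or fixed set. Let $v_n$ be the projection of $u_n$ to this set. Then $d(u_n,v_n)\to d(u,v)$. For every $k\ne0$ the segment $[u_n,a^ku_n]$ begins with $[u_n,v_n]$, ends with $a^k[v_n,u_n]$, and has length at least $2d(u_n,v_n)$.

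Cut the axis in $T$ of a hyperbolic element $h$ at its free vertices, and replace each piece $[u,u']$ by $[u_n,u'_n]$. Each piece loses at most $o(1)$ in length, and consecutive pieces overlap in length $o(1)$. Both bounds are uniform in $h$, because the initial and terminal segments just described give only finitely many orbits of configurations. The required inequality follows.
\end{proof}

\section{Folding sequences and the minimal set}\label{sect:fold}

\subsection{Folding sequences}
A \emph{free splitting} is a simplicial metric $F_N$-tree $S$ with trivial edge stabilizers, finite quotient graph, and no global fixed point. In this section it need not be minimal.

Let $z$ be an interior point of an edge of $S/F_N$. Let $\sigma_z(h)$ be the number of points above $z$ in a fundamental domain of the axis of $h$, and zero if $h$ is elliptic. Then
\[
\|h\|_S=\int_{S/F_N}\sigma_z(h)\,dz .
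\]
There are at most $3N-3$ distinct nonzero functions $\sigma_z\in\R^{F_N}$. If $\sigma_{z_1},\dots,\sigma_{z_k}$ are distinct and nonzero and $t_j>0$, then $\sum t_j\sigma_{z_j}$ is the length function of a minimal free splitting. It is obtained by giving the edge containing $z_j$ length $t_j$ and collapsing all other edges.

A \emph{fold} equivariantly identifies two edges which have the same length and the same initial vertex and lie in different orbits. We allow subdivision before each fold. A fold does not change $\sigma_z$ if $z$ lies outside the two edges. A \emph{folding sequence} is an infinite sequence of folds $S_0\to S_1\to\cdots$ of free splittings such that every edge of $S_0$ embeds isometrically in every $S_n$.

\begin{lem}\label{lem:sequence}
Let $T\in\cvnbar$ be non-simplicial, with trivial arc stabilizers. Every neighborhood of $T$ contains a non-simplicial tree whose length function is the limit of the length functions of a folding sequence.
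\end{lem}
\begin{proof}
We may assume that the neighborhood $U$ is defined by requiring finitely many translation lengths to lie in given intervals. By Proposition~\ref{prop:approx}(2), some tree in $U\cap\cvn$ has a $1$-Lipschitz map to $T$. Make this map linear on edges, give each edge the length of its image, and collapse edges of length zero. We obtain a free splitting $R_0\in U$ and a map $R_0\to T$ that is isometric on edges.

Given $R_n\to T$, consider its factorizations into morphisms $R_n\to R\to T$, with $R$ a free splitting and $R_n\to R$ onto. Choose one, $R=R_{n+1}$, for which the length of $R/F_N$ is within $2^{-n}$ of the infimum. After subdivision $R_n\to R_{n+1}$ is simplicial, so it is a finite composition of folds~\cite{Sta83}.

The metrics of the $R_n$ pull back to a non-increasing sequence of pseudo-metrics on $R_0$. The limit defines an $\R$-tree $R_\infty$ with surjective morphisms $R_n\to R_\infty\to T$. In particular $R_\infty$ has trivial arc stabilizers. Its minimal subtree $T'$ has length function $\lim\|\cdot\|_{R_n}$. This lies between $\|\cdot\|_T$ and $\|\cdot\|_{R_0}$, so $T'\in U$. It remains to show that $T'$ is not simplicial; the sequence of folds is then necessarily infinite.

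Suppose that $T'$ is simplicial. The tree $R_\infty$ is the union of $T'$ and the translates of finitely many arcs, each meeting $T'$ only in its initial point. Two distinct translates of one such arc cannot enter the same component of $R_\infty-T'$, as arc stabilizers are trivial. Hence $R_\infty$ is a free splitting. The morphism $R_\infty\to T$ is not injective, since $T$ is not simplicial. So it factors through a fold, which shortens the quotient graph by some $\epsilon>0$. As $R_\infty/F_N$ is no longer than $R_{n+1}/F_N$, this contradicts the choice of $R_{n+1}$ when $2^{-n}<\epsilon$.
\end{proof}

\subsection{Decomposition of the limit}

\begin{conv}\label{conv:fold}
Let $S_0\to S_1\to\cdots$ be a folding sequence converging to a non-simplicial tree $T\in\cvnbar$. Put $\Gamma_n=S_n/F_N$, and let $p_n:\Gamma_0\to\Gamma_n$ be the induced map. Let $b$ be the number of edges of $\Gamma_0$, and denote Lebesgue measure on $\Gamma_0$ by $|\cdot|$. We disregard the countably many points of $\Gamma_0$ that are sent to a vertex at some stage. For the remaining points put
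\[
[x]_n=p_n^{-1}(p_n(x)),\qquad w_n(x)=\#[x]_n,\qquad \sigma_n(x)=\sigma_{p_n(x)}.
\]
The finite sets $[x]_n$ increase with $n$. A set is \emph{saturated} if it contains all the sets $[x]_n$ whenever it contains $x$.
\end{conv}

Let $\mathcal B_n$ be the $\sigma$-algebra of $p_n$-preimages of Borel sets. These $\sigma$-algebras decrease. Since $p_n$ is piecewise isometric, conditional expectation with respect to $\mathcal B_n$ is averaging over $[x]_n$.

\begin{lem}\label{lem:colors}
There are disjoint saturated Borel sets $E_1,\dots,E_k\subseteq\Gamma_0$ of positive measure, and nonzero, pairwise non-proportional functions $L_1,\dots,L_k\in\R_{\ge0}^{F_N}$, such that:
\begin{enumerate}
\item We have $\|\cdot\|_T=L_1+\dots+L_k$.
\item For $x\in E_j$ the functions $\sigma_n(x)/w_n(x)$ converge to a positive multiple of $L_j$.
\item The saturated set $I=\{x\in\bigcup E_j: w_n(x)\to\infty\}$ has positive measure.
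\end{enumerate}
\end{lem}
\begin{proof}
Put $f_n=\sigma_n/w_n$ and fix $h\in F_N$. The image in $S_{n+1}$ of a fundamental domain of the axis of $h$ in $S_n$ joins a point to its $h$-translate. Hence, for $z\in\Gamma_{n+1}$, we have $\sigma_z(h)\le\sum\sigma_{z'}(h)$, where $z'$ runs over the preimages of $z$ in $\Gamma_n$. This says that
\[
0\le f_{n+1}(\cdot)(h)\le\mathbb E\big(f_n(\cdot)(h)\mid\mathcal B_{n+1}\big).
\]
Thus $f_n(\cdot)(h)$ is a bounded reverse submartingale, and it converges almost everywhere. As $F_N$ is countable, $f(x)=\lim f_n(x)$ exists in $\R^{F_N}$ on a saturated set of full measure, and $f$ is constant on each $[x]_n$. Also $\int f_n(x)(h)\,dx=\|h\|_{S_n}$, so $\int f=\|\cdot\|_T$.

If finitely many values $f(x)$ are nonzero and pairwise non-proportional, then so are the corresponding $\sigma_n(x)$ for large $n$. Hence the nonzero values of $f$ lie on at most $3N-3$ open rays. Let the $E_j$ be those preimages of rays which have positive measure, and put $L_j=\int_{E_j}f$. This gives (1) and (2).

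If $w_n(x)$ is bounded, then $p_n(x)$ eventually lies outside the folded edges, so $\sigma_n(x)$ is eventually constant. If (3) failed, each $E_j$ would contain such a point $x_j$. For large $n$ the function $\|\cdot\|_T$ would then be a positive combination of the $\sigma_n(x_j)$, and $T$ would be simplicial.
\end{proof}

\subsection{A collapse outside $\ON$}

\begin{prop}\label{prop:key}
In the situation of Convention~\ref{conv:fold}, every neighborhood $U$ of $T$ in $\R^{F_N}$ contains a minimal free splitting that is not in $\ON$.
\end{prop}
\begin{proof}
Choose open neighborhoods $V_j$ of $L_j$ such that $V_1+\dots+V_k\subseteq U$, and such that the cones $\widehat V_j=\R_{>0}V_j$ are disjoint and do not contain $0$. Suppose that a free splitting has $k$ orbits of edges whose functions $\sigma$ lie in $\widehat V_1,\dots,\widehat V_k$ respectively. Then collapsing the other edges and choosing suitable lengths gives a minimal free splitting in $U$. We will find three collapses of this kind that cannot all belong to $\ON$.

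\smallskip\noindent\emph{Step 1: typical points.}
Say that $x\in E_j$ is \emph{settled} at time $n_0$ if for all $n\ge n_0$ we have $\sigma_n(x)\in\widehat V_j$ and, in case $x\in I$, also $w_n(x)>2b$. Every point of $E_j$ is eventually settled. Put $\delta=1/(16k)$. Choose $n_0$ and nonempty compact sets $C_j\subseteq E_j$ of points settled at time $n_0$, such that $B=\bigcup_j(E_j-C_j)$ satisfies
\[
|B|<\delta\min\{|E_1|,\dots,|E_k|,|I|\}.
\]
Let $d>0$ be a lower bound for the distances between different sets $C_j$.

The proportion of points of $[x]_n$ that lie in $B$ is $\mathbb E(1_B\mid\mathcal B_n)(x)$. By the reverse martingale theorem it converges almost everywhere to a function with integral $|B|$. That function is smaller than $\delta$ outside a set of measure at most $|B|/\delta$. So we can choose points $x_j\in E_j$, at least one of them in $I$, and then increase $n_0$, in such a way that every $x_j$ is settled at time $n_0$ and
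\begin{equation}\label{eq:few}
\#([x_j]_n\cap B)\le\delta\, w_n(x_j)\qquad\text{for all }n\ge n_0.
\end{equation}

\smallskip\noindent\emph{Step 2: the choice of a fold.}
For $m>n_0$ put $W=\max_jw_m(x_j)$, and let $i$ be an index realizing the maximum. Take $m$ so large that necessarily $x_i\in I$, and that
\[
W>2\max_jw_{n_0}(x_j),\qquad W>8\big(b+|\Gamma_0|/d\big).
\]
Let $n_1\ge n_0$ be the last index with $w_{n_1}(x_i)\le W/2$. The set $[x_i]_m-[x_i]_{n_1}$ has at least $W/2$ points, so by \eqref{eq:few} it contains a point $y\in C_i$. Let $n$ be the index with $y\in[x_i]_{n+1}-[x_i]_n$. Then $n_1\le n<m$, and the fold $S_n\to S_{n+1}$ identifies the distinct points $p_n(x_i)$ and $p_n(y)$. Both $x_i$ and $y$ are settled points of $I\cap E_i$, so
\begin{equation}\label{eq:wide}
w_n(x_i)>2b,\qquad w_n(y)>2b .
\end{equation}

For each $j$, mark the points of $[x_j]_{n+1}$ with color $j$. More than $W/2$ points have color $i$. By \eqref{eq:few}, at most $k\delta W=W/16$ marked points lie in $B$. Consider two marked points of different colors that are consecutive along an edge of $\Gamma_0$. Either one of them is in $B$, or they are at distance at least $d$. So there are at most $W/8+|\Gamma_0|/d$ such pairs. The points of color $i$ therefore form at most
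\[
b+W/8+|\Gamma_0|/d<W/4
\]
maximal runs along edges. It follows that
\begin{equation}\label{eq:three}
\text{some edge of $\Gamma_0$ has three consecutive marked points of color $i$.}
\end{equation}

\smallskip\noindent\emph{Step 3: three collapses.}
Factor the fold as $S_n\to S'\to S_{n+1}$, where the first map folds initial segments that stop short of $p_n(x_i)$ and $p_n(y)$. The graph of groups $\Gamma'=S'/F_N$ has a new trivalent vertex $u$ with trivial group. The three distinct edges at $u$ are the folded segment $e_0$ and the remaining segments $e_1,e_2$, which contain the images of $x_i$ and $y$. The second map folds $e_1$ with $e_2$.

The functions $\sigma$ of $e_0,e_1,e_2$ are $\sigma_{n+1}(x_i)$, $\sigma_n(x_i)$ and $\sigma_n(y)$. All three lie in $\widehat V_i$. For $j\ne i$ we have $\sigma_n(x_j)\in\widehat V_j$. So the images of these $x_j$ lie on $k-1$ further edges of $\Gamma'$, which are not involved in the fold. Denote the set of these edges by $J$. For $a=0,1,2$ let $R_a$ be obtained from $S'$ by collapsing all edges not above $J\cup\{e_a\}$. With suitable edge lengths each $R_a$ lies in $U$. Suppose that all three belong to $\ON$.

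The tree $R_0$ is also the collapse of $S_{n+1}$ retaining the edges that contain the points $p_{n+1}(x_j)$. Edges of $S_0$ embed in $S_{n+1}$, so \eqref{eq:three} gives a reduced path of three edges in $R_0$, all above $e_0$. If $e_0$ were not a loop in $R_0/F_N$, both of its endpoints would therefore have nontrivial groups. Since $R_0\in\ON$, both would be vertices of valence one with cyclic groups, giving $N=2$. So $e_0$ is a loop in $R_0/F_N$. Thus $\Gamma'$ has an embedded circle $\gamma$ that contains $e_0$ and no edge of $J$.

The circle $\gamma$ contains exactly one of $e_1,e_2$. Let $e_a$ be the other one, oriented away from $u$. Remove from $\Gamma'$ the open edges of $J\cup\{e_a\}$, and let $H$ be the component containing $\gamma$. It collapses to a vertex of $R_a/F_N$ with nontrivial group. Since $R_a\in\ON$, this group is cyclic and this vertex has valence one. Hence all vertex groups of $H$ are trivial, $\gamma$ is the only circle in $H$, and the only way to leave $H$ is along $e_a$ at $u$.

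A segment of $S'$ that enters a lift of $H$ and leaves it again must therefore contain a lift of $\overline{e_a}\,\gamma^q e_a$, with $q\ne0$ and $\gamma$ based at $u$. This path takes the turn between $e_1$ and $e_2$, which is folded in $S_{n+1}$. So the image of an edge of $S_0$ contains no such segment. Consequently the image of each edge of $\Gamma_0$ crosses $e_a$ at most twice, since three crossings would give such a segment next to the middle one. Hence an interior point of $e_a$ has at most $2b$ preimages in $\Gamma_0$. This contradicts \eqref{eq:wide}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:Gui}, it suffices to approximate each non-simplicial $T\in\cvnbar$ by simplicial trees outside $\ON$. If $T$ has trivial arc stabilizers, this is done by Lemma~\ref{lem:sequence} and Proposition~\ref{prop:key}.

Otherwise some $h\ne1$ fixes a nondegenerate arc $[x,y]\subset T$. By Proposition~\ref{prop:approx}(1) there are simplicial trees $T_n\to T$ in which $h$ is elliptic. Let $x_n,y_n\in T_n$ approximate $x,y$. If $T_n\in\ON$, then $h$ has a unique fixed point in $T_n$, and so
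\[
2d(x_n,y_n)\le d(x_n,hx_n)+d(y_n,hy_n).
\]
The right side tends to $0$ and the left side tends to $2d(x,y)>0$. So $T_n\notin\ON$ for large $n$.
\end{proof}

\section{Dichotomy for non-filling currents}\label{sect:dich}

\begin{conv}
In this section $\mu$ is a current with $\|\mu\|=1$, and $\mathcal S$ is the closure in $\Curr$ of the set of currents with infinite stabilizer. A \emph{one-edge splitting} is a simplicial tree in $\cvnbar$ with a single orbit of edges, of length one.
\end{conv}

An edge of a one-edge free splitting $S$ divides $\partial F_N$ into two nonempty clopen sets $D$ and $D'$, and
\begin{equation}\label{eq:cut}
\langle S,\mu\rangle=\mu(D\times D').
\end{equation}
Indeed, both sides are continuous and linear in $\mu$, and they agree on counting currents.

\subsection{Twists and unfoldings}

\begin{lem}\label{lem:twist}
Let $S$ be a one-edge splitting. Some element of infinite order of $\Out(F_N)$ fixes every conjugacy class that is elliptic in $S$. If $S$ is a free splitting and $\|c\|_S\le2$, this element can be chosen to fix the conjugacy class of $c$ as well.
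\end{lem}
\begin{proof}
The edge group is trivial or maximal cyclic, and $N\ge3$, so some vertex group $A$ is non-abelian. Each automorphism below has infinite order and is the identity on $A$. Hence it has infinite order in $\Out(F_N)$. If the edge group is nontrivial, take the Dehn twist by its generator.

Suppose that $F_N=A*B$. Up to conjugacy, $c$ is elliptic or $c=ab$ with $1\ne a\in A$ and $b\in B$. Conjugate $B$ by $a$, where $1\neq a\in A$ is arbitrary in the elliptic case.

Suppose that $S$ is the HNN splitting $F_N=A*\langle t\rangle$. Up to conjugacy, inversion and a change of stable letter, $c$ is elliptic or is one of
\[
tat^{-1}a',\qquad t,\qquad t^2,\qquad t^2a\qquad (a,a'\in A-\{1\}).
\]
When $a$ does not appear, choose $1\ne a\in A$ arbitrarily. In the elliptic case and the first case use $t\mapsto ta$. In the other cases use $t\mapsto ata^{-1}$.
\end{proof}

\begin{lem}\label{lem:simplicial}
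If $\langle T,\mu\rangle=0$ for some $T\in\cvnbar$ without dense orbits, then $\mu\in\mathcal S$.
\end{lem}
\begin{proof}
Collapse and rescale $T^s$ to get a one-edge splitting $S$. Its length function is at most a multiple of that of $T$, so $\langle S,\mu\rangle=0$. Represent the finitely generated vertex groups of $S$ by a finite, possibly disconnected, graph immersed in the rose $T_0/F_N$. By Proposition~\ref{prop:dual}(1) every leaf of $\mu$ lifts to this graph. Lift $P_\mu$ by giving equal weights to the finitely many lifts of each path. For each $r$, Lemma~\ref{lem:cycles} now gives a finite combination $\nu$ of counting currents of elliptic elements with $\theta(\nu)=\theta(\mu)$. By Lemma~\ref{lem:twist}, $\nu$ has infinite stabilizer.
\end{proof}

\begin{defn}
An \emph{unfolding} for $\mu$ is a finite graph $\Gamma$ without vertices of valence one, together with a homotopy equivalence $\Gamma\to T_0/F_N$ taking edges to edges, such that the reduced path in $\Gamma$ representing any leaf of $\mu$ has reduced image.

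The \emph{Whitehead graph} at a vertex $v$ of $\Gamma$ has the directions at $v$ as vertices. Two directions are joined if a leaf of $\mu$ takes the turn between them. The unfolding is \emph{taut} if every edge is crossed by a leaf, and deleting any one vertex from any Whitehead graph leaves a connected graph.
\end{defn}

\begin{lem}\label{lem:dich}
Suppose that $\langle S,\mu\rangle>0$ for every one-edge free splitting $S$. Then $\mu$ has a taut unfolding, or it has unfoldings with arbitrarily many edges.
\end{lem}
\begin{proof}
The rose itself is an unfolding. By \eqref{eq:cut}, every edge of any unfolding $\Gamma$ is crossed by a leaf. If $\Gamma$ is not taut, there is a direction $e$ at a vertex $v$ such that the other directions split into nonempty sets $D_1,D_2$ with no turn of a leaf between them. Split $v$ into two vertices $v_1,v_2$ carrying $D_1,D_2$. Replace $e$ by two edges $e_1,e_2$ that start at $v_1,v_2$ and end where $e$ did. Folding $e_1$ with $e_2$ is a homotopy equivalence onto $\Gamma$. Every leaf lifts, using $e_i$ wherever it takes a turn between $D_i$ and $e$. So we get an unfolding with one more edge.
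\end{proof}

\subsection{Long unfoldings}

\begin{prop}\label{prop:long}
If $\mu$ has unfoldings with arbitrarily many edges, then $\mu\in\mathcal S$.
\end{prop}
\begin{proof}
Fix $r\ge2$ and $\epsilon>0$. We compute $\theta$ and $P=P_\mu$ in the rose, so that $P$ is a probability measure. By Birkhoff's theorem there is a shift-invariant function $\bar\theta$, with $\int\bar\theta\,dP=\theta(\mu)$, which gives the forward and backward frequencies of almost every $\omega$. Call $\omega$ \emph{good} if
\[
\big|\theta(w)/|w|-\bar\theta(\omega)\big|\le\epsilon
\]
for every subpath $w$ of length $|w|\ge n_0$ containing position $0$. Choose $n_0$ so that the good paths have measure at least $1-\epsilon$. A position of $\omega$ is \emph{good} if the corresponding shift of $\omega$ is good.

An unfolding has at most $3N-3$ natural edges, that is, arcs between consecutive branch points. Choose an unfolding $\Gamma$ whose longest natural edge $e$ has combinatorial length $L\ge\max(n_0,r/\epsilon)$. The number of reduced paths of length $r-1$ through branch points is bounded in terms of $r$ and $N$. Taking $L$ large, we may therefore assume that $\Gamma$ has at most $6NL$ oriented reduced paths of length $r-1$. We regard leaves as paths in $\Gamma$. Let $A$ be the shift-invariant set of leaves that have a good position on $e$. Then
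\begin{equation}\label{eq:e}
|\theta(e)/L-\bar\theta(\omega)|\le\epsilon\qquad\text{for all }\omega\in A.
\end{equation}

Suppose that $P(A)>0$. By recurrence, some $\omega\in A$ crosses $e$ infinitely often in forward and in backward time. Consider a crossing that contains a good position, together with the preceding and the following crossing. Two of these three have the same direction. So $\omega$ has a subpath $w$ which contains the middle crossing, crosses $e$ at most twice, and closes up along a turn taken by $\omega$. The resulting cyclic path $c$ has reduced image in the rose, and $|\theta(c)-\theta(w)|\le r\le\epsilon|c|$. By goodness and \eqref{eq:e}, the vector $\theta(c)/|c|$ is within $4\epsilon$ of $\bar\theta$ everywhere on $A$. Thus $\nu_1=P(A)\eta_c/|c|$ satisfies
\[
\Big|\theta(\nu_1)-\int_A\bar\theta\,dP\Big|\le4\epsilon .
\]
If $P(A)=0$, put $\nu_1=0$.

Let $P'$ be the restriction of $P$ to the complement of $A$. Apply Lemma~\ref{lem:cycles} to $P'$ in $\Gamma$. We get cyclic paths $c_j$ of length at most $6NL$, which take only turns of leaves, with
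\[
\sum t_j\theta(c_j)=\theta(P')=\int\bar\theta\,dP'.
\]
A path outside $A$ whose position $0$ is on $e$ is not good, so such paths have $P'$-measure at most $\epsilon$. Summing over those $c_j$ that cross $e$, we obtain $\sum t_jL\le\epsilon$, and hence $\sum t_j|c_j|\le6N\epsilon$. Let $\nu_2=\sum t_j\eta_{c_j}$, summed over the other $c_j$. Then
\[
|\theta(\nu_1+\nu_2)-\theta(\mu)|\le(6N+4)\epsilon .
\]
Lemma~\ref{lem:twist}, applied to the free splitting dual to $e$, shows that $\nu_1+\nu_2$ has infinite stabilizer.
\end{proof}

\subsection{Taut unfoldings}

\begin{lem}\label{lem:geometric}
Suppose that $\mu$ has a taut unfolding $\Gamma$, and that $\langle T,\mu\rangle=0$ for a tree $T\in\cvnbar$ with dense orbits. Then $T$ is geometric.
\end{lem}
\begin{proof}
Let $\kappa>0$ be the least $\mu$-measure of the cylinder of a two-edge path in $\widetilde\Gamma$ that occurs in a leaf. We first show that $\mu(D\times D')\ge\kappa$ for every partition of $\partial F_N$ into nonempty clopen sets $D,D'$.

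Choose a root in $\widetilde\Gamma$. The set of vertices whose shadow meets both $D$ and $D'$ is finite and contains the root. Let $v$ be a vertex of this set farthest from the root. Each direction at $v$ pointing away from the root has all its ends in $D$ or all in $D'$, and both kinds occur. By tautness these directions span a connected subgraph of the Whitehead graph. (If $v$ is the root, note that the whole Whitehead graph is connected, as it has no isolated vertex.) So a leaf takes a turn between the two kinds. The cylinder of this turn lies in $D\times D'$, as required.

Applying \eqref{eq:cut} to each edge of $(T')^s/F_N$, we conclude that $\langle T',\mu\rangle\ge\kappa\vol(T')$ for every $T'\in\cvnbar$ with trivial arc stabilizers.

Fix an integer $M>2/\kappa$. By Proposition~\ref{prop:approx}(4) there is a morphism $f:T'\to T$, with $T'$ geometric, that is isometric on $[p,wp]$ for all words $w$ of length at most $M$. Like $T$, the tree $T'$ has trivial arc stabilizers. If $h$ has word length at most $qM$, then $[p,hp]$ is a concatenation of at most $q$ segments on which $f$ is isometric. By Proposition~\ref{prop:approx}(3),
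\[
d(p,hp)\le d(f(p),hf(p))+2q\vol(T').
\]
Passing to powers of $h$ gives $\|h\|_{T'}\le\|h\|_T+2\vol(T')\|h\|_{T_0}/M$. By density of the multiples of counting currents,
\[
\kappa\vol(T')\le\langle T',\mu\rangle\le2\vol(T')/M .
\]
So $\vol(T')=0$. By Proposition~\ref{prop:approx}(3) the morphism $f$ folds nothing, and hence it is an isometry.
\end{proof}

The last case uses the analysis of surface components in the Rips theory~\cite{GLP}. We give the argument, since we have to keep track of the current.

\begin{prop}\label{prop:taut}
Under the hypotheses of Lemma~\ref{lem:geometric} we have $\mu\in\mathcal S$.
\end{prop}
\begin{proof}
\emph{Step 1: a band complex.}
For a vertex or edge $s$ of $\widetilde\Gamma$, let $K_s$ be the convex hull of the points $Q(\ell)$, where $\ell$ runs over the leaves of $\mu$ through $s$. By Lemma~\ref{lem:geometric} and Proposition~\ref{prop:dual}, it is a nonempty finite subtree of $T$. We have $K_e\subseteq K_v$ when $e$ is incident to $v$. Let $X$ be the quotient of $\bigcup_s s\times K_s\subseteq\widetilde\Gamma\times T$ by $F_N$. It is a finite $2$-complex, and the projection $X\to\Gamma$ is a homotopy equivalence.

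Let $K\subset X$ be the finite forest above the vertices of $\Gamma$. Let $\mathcal G$ be the graph with vertex set $K$ whose edges are the segments $e\times\{x\}$, $x\in K_e$. Loops in $\mathcal G$ are elliptic in $T$. Let $Z_0\subset K$ be the finite set of endpoints and branch points of the trees $K_v$ and of their subtrees $K_e$, including those trees which are single points. The set $K-Z_0$ is nonempty: otherwise all the $K_v$ would be the same point, fixed by $F_N$.

We claim that every $x\in K-Z_0$ has valence two in $\mathcal G$. View $x$ as a point of some $K_v$, which it divides into two components. Suppose that for some edge $e_0$ at $v$ no $K_e$ with $e\ne e_0$ at $v$ contains $x$. If $e,e'$ are joined in the Whitehead graph, then $K_e\cap K_{e'}\ne\emptyset$. By tautness all the $K_e$ with $e\ne e_0$ lie in one component of $K_v-\{x\}$. But every leaf through $v$ crosses one of these edges, so these trees span $K_v$. This contradiction shows that the valence is at least two.

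Since $T$ has trivial arc stabilizers, no nontrivial reduced word in the partial isometries of $K$ given by the bands fixes an arc. For such a system the total length of the domains is at most the length of $K$ \cite[Proposition 6.1]{GLP}. That is, the average valence is at most two. The valence is locally constant on $K-Z_0$, and the claim follows.

\smallskip\noindent\emph{Step 2: approximation by curves.}
Fix $r\ge2$ and $\epsilon>0$, and compute $\theta$ and $P_\mu$ in $\Gamma$. The map $\ell\mapsto\ell\times\{Q(\ell)\}$ lifts $P_\mu$ to a measure on reduced paths in $\mathcal G$, invariant under shift and reversal. Write it as $P_1+P_2$, where $P_1$ is its restriction to the components of $\mathcal G$ that meet $Z_0$. These components form a countable graph. By Lemma~\ref{lem:cycles} there is a finite combination $\nu_1$ of counting currents of loops in these components with $|\theta(\nu_1)-\theta(P_1)|<\epsilon$.

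Let $Z$ be the finite set of vertices of $\mathcal G$ at distance at most $R$ from $Z_0$, and let $Y$ be the subgraph spanned by $Z$. Choose $R\ge r$ so large that $Y$ contains the loops of $\nu_1$. By Step~1, $X-Y$ is a surface.

Call the components of $K-Z$ \emph{intervals}. Each interval has two sides. The paths of length $r$ in $\mathcal G$ that leave a given interval on a given side avoid $Z_0$, so they all have the same projection to $\Gamma$. We call this projection the \emph{itinerary} of that side. The edges of $\mathcal G$ with no endpoint in $Z$ form finitely many rectangles, or \emph{strips}, whose ends are attached to intervals. The intervals and strips are the switches and branches of a train track in $X-Y$. By induction on length, any train path leaving an interval follows the itinerary of its initial side for $r$ steps.

Give each strip the $P_2$-measure of the set of paths whose edge at position $0$ lies in it. By shift invariance these weights satisfy the switch conditions. Approximate them by nonnegative rational weights that satisfy the same conditions. The rational weights determine a weighted system $C$ of disjoint simple closed curves in $X-Y$, possibly empty. Let $\nu_2$ be its current. By the statement on itineraries, $\theta(P_2)$ and $\theta(\nu_2)$ are given by the same linear function of the weights. So we may assume that $|\theta(\nu_2)-\theta(P_2)|<\epsilon$. It remains to show that $\nu_1+\nu_2$ has infinite stabilizer.

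\smallskip\noindent\emph{Step 3: a Dehn twist.}
Let $\mathcal N$ be a regular neighborhood of $Y$ that is disjoint from $C$. Each component $\Sigma$ of the closure of $X-\mathcal N$ is a compact surface, and it is a deformation retract of a component of $X-Y$. That component contains an interval. By Poincar\'e recurrence for Lebesgue measure, some path of $\mathcal G$ that avoids $Z$ and starts in this interval returns arbitrarily close to its starting point, with the same transverse orientation. Closing it up along the interval gives a nontrivial element of $F_N$ that translates an arc of $T$ by an arbitrarily small amount. This amount is nonzero, as arc stabilizers are trivial. So the image $H_\Sigma$ of $\pi_1\Sigma$ in $F_N$ has arbitrarily small positive translation lengths in $T$. In particular it is not cyclic.

Let $\widehat\Sigma$ be obtained from $\Sigma$ by capping off with discs the boundary circles that are null-homotopic in $\mathcal N$. The group $\pi_1\widehat\Sigma$ maps onto $H_\Sigma$, so $\widehat\Sigma$ is not a disc. By van Kampen's theorem, $F_N$ is the fundamental group of a graph of groups whose vertex groups are the groups $\pi_1\widehat\Sigma$ and the fundamental groups of the components of $\mathcal N$. The edge groups are trivial for the capped circles and infinite cyclic for the others, and all edge maps are injective. Hence $\pi_1\widehat\Sigma\cong H_\Sigma$ is a non-abelian free group. So $\widehat\Sigma$ has nonempty boundary and $\chi(\widehat\Sigma)\le-1$.

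Suppose that $\chi(\widehat\Sigma)=-1$. Then $H_\Sigma$ has rank two, and its minimal subtree in $T$ is very small and not simplicial. Such a tree is dual to an irrational foliation of a punctured torus~\cite{CV}, so its elliptic elements are conjugate to powers of the commutator of a basis. The boundary curves of $\widehat\Sigma$ are elliptic, hence null-homologous in $\widehat\Sigma$. Thus $\widehat\Sigma$ is a one-holed torus.

Fix one $\Sigma$. Choose a pants decomposition of $\widehat\Sigma$, allowing one-sided curves, whose curves are disjoint from $C$ and from the capping discs. If $\chi(\widehat\Sigma)\le-2$, let $\alpha$ be a curve along which two different pairs of pants meet. For a one-holed torus, let $\alpha$ be the only interior curve of the decomposition. In both cases $\alpha$ is two-sided, is not peripheral, and bounds neither a disc nor a M\"obius band. So some conjugacy class of $H_\Sigma$ has infinite orbit under the Dehn twist about $\alpha$; see~\cite{Stu} for the non-orientable case.

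A conjugacy class of $F_N$ meets the finitely generated subgroup $H_\Sigma$ in finitely many $H_\Sigma$-conjugacy classes. Therefore the twist, extended by the identity to $X$, has infinite order in $\Out(F_N)$. It fixes $Y$ and $C$ pointwise, so it fixes $\nu_1+\nu_2$.
\end{proof}

\section{Domains of discontinuity}\label{sect:dom}

\begin{thm}\label{thm:pd}
Every subgroup $G\le\Out(F_N)$ acts properly discontinuously on $\Omega_G^{cv}$ and on $\Omega_G^{curr}$.
\end{thm}
\begin{proof}
Suppose that this fails for $\Omega_G^{cv}$. Then there are distinct $g_n\in G$, numbers $\lambda_n>0$, and trees $T_n\to T$ and $T_n'\to T'$ of norm one, such that $[T],[T']\in\Omega_G^{cv}$ and $T_ng_n=\lambda_nT_n'$. Thus
\[
\|T_ng_n\|=\lambda_n,\qquad \|T'_ng_n^{-1}\|=1/\lambda_n .
\]
If $[T]\in\mathcal E_G^{cv}$, then $\lambda_n\to\infty$, so $\|T_n'g_n^{-1}\|\to0$. This is impossible, by definition if $[T']\in\mathcal E_G^{cv}$ and by Lemma~\ref{lem:lower} if $[T']\in\ON$. Hence $[T]\in\ON$, and by symmetry $[T']\in\ON$. This contradicts Proposition~\ref{prop:Gui}.

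For currents, the same setup would give both $\lambda_n\to\infty$ and $1/\lambda_n\to\infty$.
\end{proof}

A point with infinite stabilizer in $G$ lies in no domain of discontinuity for $G$. Since domains are open, the same is true of a limit of such points.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Filling currents lie in the domain $\Omega_{\Out(F_N)}^{curr}$, so they are not in $\mathcal S$. Conversely, let $\|\mu\|=1$ and $\langle T,\mu\rangle=0$ for some $T\in\cvnbar$. If $T$ can be chosen without dense orbits, then $\mu\in\mathcal S$ by Lemma~\ref{lem:simplicial}. Otherwise Lemma~\ref{lem:dich} applies, and $\mu\in\mathcal S$ by Proposition~\ref{prop:long} or Proposition~\ref{prop:taut}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proper discontinuity is Theorem~\ref{thm:pd}, and (1) follows from Proposition~\ref{prop:contain}. The domains are dense because $\CVN\subseteq\ON$ and because $\mu+\epsilon\nu_0$ is filling for every $\mu$ and every $\epsilon>0$.

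For (2), let $H\le G$ be an infinite normal subgroup of $\Out(F_N)$. Let $D$ be the union of all domains of discontinuity for $H$ in $\CVNbar$. It is open and $\Out(F_N)$-invariant, and it contains $\ON$. By compactness $[T_0]h_n$ converges for some sequence of distinct $h_n\in H$, and the limit cannot lie in $D$. So the complement of $D$ is a nonempty closed invariant subset of $\FF$. By Theorem~\ref{thm:B} we get $D=\ON$. Every domain for $G$, including $\Omega_G^{cv}$, is a domain for $H$, and is therefore contained in $\ON$.

For (3), a current with infinite stabilizer in $\Out(F_N)$ also has infinite stabilizer in $G$. By Theorem~\ref{thm:C}, every domain for $G$ in $\PCurr$ is contained in $\Fill$. Together with (1) this proves (3).
\end{proof}

We finish by showing that some hypothesis on $G$ is needed for a largest domain to exist.

\begin{prop}\label{prop:example}
Let $a,b,c$ be three elements of the basis. Let $\phi$ send $a\mapsto ab$ and $b\mapsto a$, and fix the other basis elements. Then $\langle\phi\rangle$ has no largest domain of discontinuity in $\PCurr$, and none in $\CVNbar$.
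\end{prop}
\begin{proof}
Let $\lambda$ be the golden ratio. On $\langle a,b\rangle$ the automorphism $\phi$ is induced by a pseudo-Anosov map of a punctured torus. Its measured laminations give currents $\mu_\pm$ carried by $\langle a,b\rangle$, with $\phi\mu_\pm=\lambda^{\pm1}\mu_\pm$.

Let $R_+,R_-\in\cvn$ be roses in which $(a,b)$ have lengths $(\lambda,1)$ and $(1,\lambda)$ respectively. Then $\phi^{\pm1}$ is $\lambda$-Lipschitz on $R_\pm$. So the length functions $\lambda^{-n}R_\pm\phi^{\pm n}$ are non-increasing in $n$, and their intersection with $\mu_\pm$ is constant. They converge to trees $T_\pm$ with $T_\pm\phi=\lambda^{\pm1}T_\pm$ and $\langle T_\pm,\mu_\pm\rangle>0$. Let $S$ be the $\phi$-invariant free splitting dual to the petal $c$, and put
\begin{align*}
U_\pm&=\{[\mu]:\langle T_\pm,\mu\rangle>0,\ \langle S,\mu\rangle>0\},\\
V_\pm&=\{[T]:\langle T,\mu_\pm\rangle>0,\ \langle T,\eta_c\rangle>0\}.
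\end{align*}
On each of these four open invariant sets, the ratio of the two defining quantities is a positive continuous function which $\phi$ multiplies by $\lambda^{\pm1}$. So each of them is a domain of discontinuity.

The currents $\mu_-+\eta_c+\lambda^{-n}\mu_+$ converge to a point of $U_-$. Their images under $\phi^n$ converge to $\eta_c+\mu_+$, which lies in $U_+$. Hence no domain contains $U_-\cup U_+$.

Let $R_n\in\cvn$ be the rose in which $a$ and $b$ have length $\lambda^{-n}$ and the other petals have length one. The two sequences $R_n\phi^{\pm n}$ are bounded in $\R^{F_N}$. They give $c$ length one, and $\langle R_n\phi^{\pm n},\mu_\pm\rangle=\|\mu_\pm\|$. Along a subsequence they therefore converge to points of $V_\pm$. Since they differ by $\phi^{2n}$, no domain contains $V_-\cup V_+$.
\end{proof}

\end{document}
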